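\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\ccV}{\mathscr V}
\newcommand{\eps}{\varepsilon}

\title{Finite Horizon Mean Field Games on Networks with Superlinear Hamiltonians and Couplings of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order mean field games with finite horizon on a network, with general Kirchhoff conditions at the vertices. The Hamiltonian is convex and grows like $|p|^q$ for an arbitrary $q>1$. The coupling is a nondecreasing function of the density, with no restriction on its growth. We prove that the system has a unique solution with bounded density and Lipschitz value function, and that this solution is classical when the coefficients are smooth on each edge. The estimates use translations in time only. Existence is also obtained for non-monotone couplings which grow at most like $m^\theta$, $\theta<q/(q-1)$, if the Hamiltonian is uniformly convex at infinity.
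\end{abstract}

\section{Introduction and main results}\label{sec:intro}

This work deals with the finite horizon mean field games (MFGs) on networks introduced by Achdou, Dao, Ley and Tchou in \cite{ADLT2}. In the theory of Lasry and Lions \cite{LL}, the equilibria of a game with a continuum of agents are described by a backward Hamilton-Jacobi equation for the value function $v$, coupled with a forward Fokker-Planck equation for the density $m$. When the agents move on a network, both equations come with transmission conditions at the vertices.

Stationary MFGs on networks were studied by Camilli and Marchi \cite{CM1} and, for general Kirchhoff conditions and at most quadratic Hamiltonians, in \cite{ADLT1}. Quasi-stationary and first order models are considered in \cite{CM2} and \cite{AMMT}. For the parabolic system, the main theorem of \cite{ADLT2} gives weak solutions when the Hamiltonian is globally Lipschitz and the coupling has linear growth. Uniqueness is proved there for strictly increasing couplings, and regularity for smoothing couplings, a class which excludes local ones. Quadratic and subquadratic Hamiltonians are left open in \cite{ADLT2}, and we know of no later result for this system with a superlinear Hamiltonian.

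More is known on the torus. Weak solutions exist for very general monotone couplings \cite{Por}. For $H(p)=|p|^2/2$, the Hopf-Cole transform gives classical solutions with no growth condition on the coupling \cite{CLLP}. For other Hamiltonians, classical solutions were obtained by Gomes, Pimentel and S\'anchez-Morgado \cite{GPS1,GPS2} and by Cirant and Goffi \cite{CG}, for power-like couplings whose admissible exponents depend on the dimension; see \cite{Gof} for a recent account. In the monotone case these works rely on second order estimates, obtained by differentiating the system in space. Such estimates are not available on a network, because the coefficients, the gradient of $v$ and the density may all jump at the vertices.

In the present work we treat convex Hamiltonians of any power growth and monotone local couplings of arbitrary growth. We compare the solution with its translates in time. This idea comes from the regularity theory of first order variational MFGs, see Prosinski and Santambrogio \cite{PS} and Graber and M\'esz\'aros \cite{GM}. The resulting inequality carries the weight $m$, and the main difficulty is that $m$ has no known lower bound. We resolve it by an alternative, which holds at every small scale. Where the density was bounded below on average in the recent past, the energy of $v$ cannot concentrate in time. Elsewhere, the unbounded part of the coupling has negligible mass. The two regions are linked by a maximum principle for the time increments of $v$, proved by the adjoint method of Evans \cite{Eva}, which is also used in \cite{CG}.

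The paper is organized as follows. The rest of Section~\ref{sec:intro} contains the setting and the statements. In Section~\ref{sec:heat} we put the system in symmetric form and collect linear estimates. Section~\ref{sec:FP} concerns the Fokker-Planck equation. Section~\ref{sec:HJ}, on the Hamilton-Jacobi equation, contains the main estimate. The theorems are proved in Section~\ref{sec:MFG}.

\subsection{Networks and function spaces}

We use the notation of \cite{ADLT2}. The network $\Gamma$ is a connected union of finitely many closed segments $\Gamma_\alpha$, $\alpha\in\cA$, the edges, which meet only at their endpoints $\nu_i$, $i\in I$, the vertices. We set $\cA_i=\{\alpha:\nu_i\in\Gamma_\alpha\}$. Each edge is oriented, and $\partial$ is the derivative with respect to arc length. The outward derivative at a vertex is $\partial_\alpha w(\nu_i)=n_{i\alpha}\,\partial w|_{\Gamma_\alpha}(\nu_i)$, where $n_{i\alpha}=1$ if $\Gamma_\alpha$ ends at $\nu_i$ and $n_{i\alpha}=-1$ if it starts there. We are given positive numbers $\mu_\alpha$ and $\gamma_{i\alpha}$, $\alpha\in\cA_i$, and $\mu$ is the function equal to $\mu_\alpha$ on $\Gamma_\alpha$.

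Let $V$ be the space of continuous functions on $\Gamma$ which are $H^1$ on each edge. Let $W$ be the space of functions $w$ which are $H^1$ on each edge and such that, for each $i$, the number $w|_{\Gamma_\alpha}(\nu_i)/\gamma_{i\alpha}$ does not depend on $\alpha\in\cA_i$. We set
\[
V_2=\Big\{w\in V:\ w|_{\Gamma_\alpha}\in H^2(\Gamma_\alpha)\text{ for all }\alpha,\quad \sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\partial_\alpha w(\nu_i)=0\text{ for all }i\Big\}.
\]
We write $\mathcal M$ for the set of probability densities on $\Gamma$ and $Q=\Gamma\times(0,T)$. The space $PC(\overline Q)$ consists of the functions which extend continuously to each $\Gamma_\alpha\times[0,T]$, and has the uniform norm. Finally, $w\in W^{2,1}_s$ means that $w,\partial w,\partial^2w,\partial_tw$ belong to $L^s(\Gamma_\alpha\times(0,T))$ for all $\alpha$.

\subsection{The MFG system on $\Gamma$}

The system derived in \cite{ADLT2} is, for a local coupling,
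\begin{equation}\label{MFG}
\begin{cases}
-\partial_tv-\mu_\alpha\partial^2v+H(x,\partial v)=F(x,m)&\text{in each edge},\\
\partial_tm-\mu_\alpha\partial^2m-\partial\big(m\,\partial_pH(x,\partial v)\big)=0&\text{in each edge},\\
\displaystyle\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\partial_\alpha v=0,\qquad
\sum_{\alpha\in\cA_i}\Big[\mu_\alpha\partial_\alpha m+n_{i\alpha}\big(m\,\partial_pH(x,\partial v)\big)|_{\Gamma_\alpha}\Big]=0&\text{at each }\nu_i,\\
v|_{\Gamma_\alpha}=v|_{\Gamma_\beta},\qquad m|_{\Gamma_\alpha}/\gamma_{i\alpha}=m|_{\Gamma_\beta}/\gamma_{i\beta},\qquad\alpha,\beta\in\cA_i,&\text{at each }\nu_i,\\
v(\cdot,T)=v_T,\qquad m(\cdot,0)=m_0.
\end{cases}
\end{equation}
We denote by $H^\alpha$ and $F^\alpha$ the restrictions of $H$ and $F$ to the edge $\Gamma_\alpha$. They need not match at the vertices. The circle and the interval with Neumann conditions are particular cases.

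\subsection{Assumptions and main results}

\subsubsection{Running assumptions (H)}

We fix $q>1$ and $C_0\ge1$, and set $q'=q/(q-1)$.
\begin{itemize}
\item[] (Hamiltonian) The functions $H^\alpha$ and $\partial_pH^\alpha$ are continuous on $\Gamma_\alpha\times\R$, $H^\alpha$ is convex in $p$, and
\begin{equation}\label{growth}
C_0^{-1}|p|^q-C_0\le H^\alpha(x,p)\le C_0(|p|^q+1).
\end{equation}
\item[] (Coupling) The function $F^\alpha$ is continuous on $\Gamma_\alpha\times[0,\infty)$ and nondecreasing in $m$, and $F^\alpha(x,\cdot)$ is $C_0$-Lipschitz on $[0,1/C_0]$.
\item[] (Initial and terminal data) The function $v_T\in V_2$ is $C^2$ on each edge, $m_0\in W\cap\mathcal M$, and
\begin{equation}\label{m0}
\int_{\{m_0>0\}}|\partial m_0|^{q'}m_0^{1-q'}\,dx<\infty.
\end{equation}
\end{itemize}
Condition \eqref{m0} holds if $m_0$ is positive and $C^1$ on each edge. It also allows $m_0$ to vanish on a part of $\Gamma$.

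\subsubsection{Definition of solutions and main results}

\begin{defn}\label{def:sol}
A solution of \eqref{MFG} is a pair $(v,m)$ such that
\begin{gather*}
v\in L^2(0,T;V_2),\qquad\partial_tv\in L^2(Q),\qquad\partial v\in PC(\overline Q),\\
0\le m\in L^2(0,T;W)\cap L^\infty(Q),\qquad\partial_tm\in L^2(0,T;V'),
\end{gather*}
the first equation in \eqref{MFG} holds almost everywhere, $v(T)=v_T$, $m(0)=m_0$, and
\[
\langle\partial_tm,w\rangle+\int_\Gamma\big(\mu\,\partial m+m\,\partial_pH(x,\partial v)\big)\partial w\,dx=0\quad\text{for all }w\in V\text{ and a.e. }t.
\]
\end{defn}

\begin{thm}\label{thm:main}
Under assumptions (H), the following holds for every $T>0$.
\begin{itemize}
\item[(i)] (Existence) System \eqref{MFG} has a solution $(v,m)$, and $v\in W^{2,1}_s$ for all $s<\infty$. The norm $\|m\|_{L^\infty(Q)}$ has a bound which depends on $F$ only through $C_0$ and $\sup_{\Gamma\times[0,K_0]}|F|$, where $K_0$ is independent of $F$.
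\item[(ii)] (Uniqueness) The solution is unique.
\item[(iii)] (Regularity) Suppose that $F^\alpha$, $H^\alpha$ and the first derivatives of $\partial_pH^\alpha$ are locally H\"older continuous. Then $v$ and $m$ belong to $C^{2,1}(\Gamma_\alpha\times(0,T))$ for every closed edge $\Gamma_\alpha$, and the equations and vertex conditions in \eqref{MFG} hold pointwise.
\end{itemize}
\end{thm}

For instance, the theorem gives a classical solution for $H^\alpha=c_\alpha(x)(1+p^2)^{q/2}$ with any $q>1$ and smooth $c_\alpha>0$, with $F=m^{10}$ on some edges, $F=\exp(\exp m)$ on others, and $F=0$ on the rest.

The existence result of \cite{ADLT2} does not require monotonicity. We can also dispense with it, under a growth condition which is weaker than linear growth.

\begin{thm}\label{thm:nonmon}
Let $H$, $m_0$, $v_T$ be as in (H). Suppose that $H(x,\cdot)$ is $C^2$ for $|p|\ge C_0$, with $\partial_p^2H\ge C_0^{-1}|p|^{q-2}$ there. Let $\ccV:\mathcal M\cap L^\infty(\Gamma)\to L^\infty(\Gamma)$ be continuous for the $L^2$ norms on bounded subsets of $L^\infty(\Gamma)$, and assume that
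\[
\|\ccV[m]\|_\infty\le C_0\big(1+\|m\|_\infty^\theta\big)\quad\text{for some }\theta\in[0,q').
\]
Then \eqref{MFG}, with $\ccV[m(\cdot,t)]$ in place of $F(x,m)$, has a solution. If $\ccV[m]=F(x,m)$, statement (iii) of Theorem~\ref{thm:main} holds for it.
\end{thm}

This covers the Lipschitz local couplings and the smoothing couplings of \cite{ADLT2}. For $q\le2$, the range $\theta<q'$ is the one obtained on the circle in \cite{CG}.

\begin{rem}
Our data $m_0$ and $v_T$ are more regular than those of the weak theory in \cite{ADLT2}, and the exponent $q$ is the same on all the edges. We do not know whether Theorem~\ref{thm:main} holds with unrelated exponents on different edges, or whether (i) holds for all couplings which are merely bounded below.
\end{rem}

\section{Preliminary: a symmetric form of the system and the heat equation on the network}\label{sec:heat}

As in \cite{ADLT2}, we pass from $V$ to $W$ by means of a weight. Fix a positive function $\varphi$, smooth on each edge, which equals $\gamma_{i\alpha}$ near $\nu_i$ in $\Gamma_\alpha$. \emph{From now on, integrals, Lebesgue norms and probability densities on $\Gamma$ refer to the measure $\varphi\,dx$}, which we omit. The operator
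\[
\cL w=\varphi^{-1}\partial(\mu\varphi\,\partial w),\qquad w\in V_2,
\]
is self-adjoint in $L^2(\Gamma)$, and $-\int_\Gamma z\,\cL w=\int_\Gamma\mu\,\partial z\,\partial w$ for $z\in V$. We replace $m$ and $m_0$ by $m/\varphi$ and $m_0/\varphi$, $H$ by $H+\mu p\,\partial\varphi/\varphi$, and $F(x,m)$ by $F(x,\varphi m)$. Then $m$ takes values in $V$, and \eqref{MFG} becomes
\begin{align}
&-\partial_tv-\cL v+H(x,\partial v)=f,&&v(T)=v_T,\label{HJ}\\
&\langle\partial_tm,w\rangle+\int_\Gamma(\mu\,\partial m+bm)\,\partial w=0\quad\text{for all }w\in V,&&m(0)=m_0,\label{FP}
\end{align}
with $f=F(x,m)$ and $b=\partial_pH(x,\partial v)$. Subtracting $F(x,0)$ from $H$ and $F$, we may assume under (H) that $F(x,0)=0$, so that $F\ge0$. The assumptions are preserved with a larger $C_0$, except that now $m_0\in V$.

Let $d$ be the geodesic distance and $B(x,\rho)$ the corresponding ball, whose measure is comparable to $\rho$ for $\rho\le1$. We fix $\rho_0\in(0,1)$ smaller than a quarter of the shortest edge length. The \emph{cut-off function} of $B(x,\rho)$ is $\chi=\min\{1,(2-2d(x,\cdot)/\rho)^+\}$.

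On a segment $J$ contained in an edge, the oscillation of $\mu\varphi\,\partial w$ is at most $\|\cL w\|_{L^1(J)}$. With the mean value theorem, this gives
\begin{align}
\|\partial w\|_{L^\infty(J)}&\le C\big(|J|^{-1}\|\partial w\|_{L^1(J)}+\|\cL w\|_{L^1(J)}\big),\label{int1}\\
\|w\|_{L^\infty(J)}+|J|\,\|\partial w\|_{L^\infty(J)}&\le C\big(|J|^{-1}\|w\|_{L^1(J)}+|J|\,\|\cL w\|_{L^1(J)}\big).\label{int2}
\end{align}

\begin{lem}\label{lem:res}
Let $0<h\le1$, $g\in L^2(\Gamma)$ and $\psi=(h^{-1}-\cL)^{-1}g$. Then $\psi\ge0$ if $g\ge0$, and
\[
h^{-1/2}\|\psi\|_\infty+\|\partial\psi\|_\infty\le C\|g\|_1.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Positivity follows by testing with $\psi^-$. By linearity we may assume that $g\ge0$. Integrating the equation gives $\|\psi\|_1=h\|g\|_1$, hence $\|\cL\psi\|_1\le2\|g\|_1$. We apply \eqref{int2} with $|J|=\rho_0\sqrt h$.
\end{proof}

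The next two lemmas are proved by standard methods in Appendix~\ref{app}.

\begin{lem}\label{lem:lin}
Let $s\in(3,\infty)$ and $g\in L^s(Q)$. The solution of $-\partial_tw-\cL w=g$, $w(T)=0$, satisfies $\|w\|_{W^{2,1}_s}\le C_s\|g\|_{L^s(Q)}$. The map $g\mapsto\partial w$ is compact from $L^s(Q)$ to $PC(\overline Q)$.
\end{lem}

\begin{lem}\label{lem:ker}
The semigroup $e^{t\cL}$ has a symmetric kernel $P_t\ge0$ with $\int_\Gamma P_t(x,\cdot)=1$, and
\[
P_t(x,y)+\sqrt t\,\big(|\partial_xP_t(x,y)|+|\partial_yP_t(x,y)|\big)\le Ct^{-1/2}e^{-d(x,y)/\sqrt t}\qquad\text{for }0<t\le1.
\]
\end{lem}

\begin{defn}
Let $A,\delta>0$. A function $\beta\ge0$, extended by zero to $\Gamma\times\R$, belongs to the Morrey class $\cK(A,\delta)$ if
\[
\int_t^{t+\rho^2}\!\!\int_{B(x,\rho)}\beta\le A\rho^{2+\delta}\qquad\text{for all }x\in\Gamma,\ t\in\R,\ 0<\rho\le1.
\]
\end{defn}

If $\beta\in\cK(A,\delta)$ and $\tau\le1$, then, integrating in $y$ and $s$,
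\begin{equation}\label{kato}
\int_0^\tau\!\!\int_\Gamma\big(|\partial_xP_s(x,y)|+|\partial_yP_s(x,y)|\big)\,\beta(y,t\pm s)\le C_\delta A\,\tau^{\delta/2}.
\end{equation}
Indeed, each set $\{j\rho\le d(x,\cdot)<(j+1)\rho\}$ is covered by a bounded number of balls of radius $\rho$. So the times $s\in(\rho^2/4,\rho^2)$ contribute at most $C\rho^{-2}\sum_je^{-j}A\rho^{2+\delta}$, and we sum over $\rho=2^{-k}\sqrt\tau$, $k\ge0$.

\section{The Fokker-Planck equation}\label{sec:FP}

We recall from \cite[Section 3]{ADLT2} that, for a bounded drift $b$ and an initial probability density in $L^2(\Gamma)$, equation \eqref{FP} has a unique solution in $L^2(0,T;V)\cap C([0,T];L^2(\Gamma))$. It is a probability density at each time. If a uniformly bounded sequence of drifts converges in $L^2(Q)$, the solutions converge in $C([0,T];L^2(\Gamma))$.

\begin{lem}\label{lem:FPinf}
Let $m$ solve \eqref{FP} with $b$ and $m_0$ bounded. Then $\|m\|_\infty\le C(1+\|b\|_\infty)$. If $\min(m,1)|b|\in\cK(A,\delta)$, then $\|m\|_\infty\le C_{A,\delta}$. The constants do not depend on $b$.
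\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:FPinf}]
Duhamel's formula reads
\[
m(x,t)=\int_\Gamma P_{t-t_0}(x,\cdot)\,m(\cdot,t_0)-\int_0^{t-t_0}\!\!\int_\Gamma\partial_yP_s(x,\cdot)\,(bm)(\cdot,t-s)\,ds.
\]
Since $\|\partial_yP_s(x,\cdot)\|_2\le Cs^{-3/4}$ and $m\in C([0,T];L^2(\Gamma))$, the function $m$ is bounded. Taking $t_0=(t-\tau)^+$ gives
\[
\|m\|_\infty\le\|m_0\|_\infty+C\tau^{-1/2}+C\sqrt\tau\,\|b\|_\infty\|m\|_\infty,
\]
and the first claim follows with $\sqrt\tau=c/(1+\|b\|_\infty)$. For the second claim, we use $m\le(1+m)\min(m,1)$ and \eqref{kato}. The supremum $S$ of $m$ over $\Gamma\times[t_0,t_0+\tau]$ satisfies $S\le\|m(t_0)\|_\infty+C_\delta A\tau^{\delta/2}(1+S)$. We fix $\tau$ with $C_\delta A\tau^{\delta/2}\le1/2$ and iterate.
\end{proof}

\begin{lem}\label{lem:FP2}
Let $\sigma$ solve the equation in \eqref{FP} on $(t_0,T)$, with $b$ bounded and $\sigma(t_0)$ a probability density in $L^2(\Gamma)$. Then, with $C$ independent of $b$ and $\sigma(t_0)$,
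\[
\int_{t_0}^T\!\!\int_\Gamma\sigma^2\le C+C\int_{t_0}^T\!\!\int_\Gamma\sigma|b|.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:FP2}]
By Lemma~\ref{lem:res}, $\psi=(1-\cL)^{-1}\sigma$ satisfies $0\le\psi\le C$ and $|\partial\psi|\le C$. It suffices to integrate in time the identity
\[
\frac12\frac d{dt}\int_\Gamma\sigma\psi=\langle\partial_t\sigma,\psi\rangle=\int_\Gamma\sigma(\psi-\sigma)-\int_\Gamma\sigma b\,\partial\psi.\qedhere
\]
\end{proof}

The following Harnack inequality will be applied to time averages of $m$. Its proof is Moser's logarithmic estimate \cite{Mos}.

\begin{lem}\label{lem:harnack}
Let $\rho\le\rho_0$, let $n\in V$ be positive, $\beta\in L^2(\Gamma)$ and $0\le c\in L^1(\Gamma)$. Assume that
\[
\int_\Gamma(\mu\,\partial n+\beta n)\,\partial w\ge-\int_\Gamma cnw\quad\text{for all }0\le w\in V,\qquad
\int_{B(x,2\rho)}|\beta|\le1,\qquad\int_{B(x,2\rho)}c\le\frac1\rho.
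\]
Then $\sup_{B(x,\rho)}n\le C_H\inf_{B(x,\rho)}n$, where $C_H$ depends only on $\Gamma$, $\mu$ and $\varphi$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:harnack}]
The ball $B(x,2\rho)$ contains no cycle, so it carries a continuous function $\Psi$ with $\partial\Psi=\beta/\mu$ and $|\Psi|\le C$. For $y=ne^\Psi$ we have $\mu\,\partial n+\beta n=\mu e^{-\Psi}\partial y$. Take $w=\chi^2/y$, where $\chi$ is the cut-off function of $B(x,2\rho)$. This gives
\[
\int_\Gamma\mu e^{-\Psi}\chi^2|\partial\log y|^2\le2\int_\Gamma\mu e^{-\Psi}\chi|\partial\chi|\,|\partial\log y|+\int_\Gamma ce^{-\Psi}\chi^2.
\]
Hence $\int_{B(x,\rho)}|\partial\log y|^2\le C/\rho$, and the oscillation of $\log y$ on $B(x,\rho)$ is bounded.
\end{proof}

\section{The Hamilton-Jacobi equation}\label{sec:HJ}

In this section $(v,m)$ is a solution of \eqref{HJ}--\eqref{FP} in the sense of Definition~\ref{def:sol}, and $u=\partial v$. Thus $u$, $b$, $m$ and $f$ are bounded, and our aim is to estimate them. Up to the end of Section~\ref{sec:morrey}, the constants depend only on the network with its coefficients, $T$, $q$, $C_0$, $m_0$, $v_T$ and $\sup_xF(x,2\|m_0\|_\infty)$. We often omit the variable $x$.

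We extend the unknowns in time by
\begin{align*}
&v=v_T,\qquad f=f_T:=-\cL v_T+H(x,\partial v_T)&&\text{for }t>T,\\
&m=m_0,\qquad b=b_0:=-\mu\,\mathbf 1_{\{m_0>0\}}\,\partial m_0/m_0&&\text{for }t<0.
\end{align*}
Then the equation in \eqref{HJ} holds for all $t>0$, and the one in \eqref{FP} for all $t<T$. The function $f_T$ is bounded, $m_0b_0\in L^2(\Gamma)$, and $m_0|b_0|^{q'}$ is integrable by \eqref{m0}.

\subsection{Duality and a local energy inequality}\label{sec:dual}

This subsection uses no property of the coupling. Set
\[
L(x,\beta)=\sup_p\{\beta p-H(x,p)\},\qquad D(x,p,\beta)=H(x,p)+L(x,\beta)-\beta p\ge0.
\]
Then $D(x,p,\beta)=0$ if and only if $\beta=\partial_pH(x,p)$. Convexity, \eqref{growth} and Young's inequality give
\begin{gather}
|\partial_pH(p)|\le C(1+|p|^{q-1}),\qquad C^{-1}|\beta|^{q'}-C\le L(\beta)\le C(1+|\beta|^{q'}),\label{Lgrowth}\\
|p|^q\le C\big(D(p,\beta)+|\beta|^{q'}+1\big),\qquad|\beta|^{q'}\le C\big(D(p,\beta)+|p|^q+1\big).\label{Dgrowth}
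\end{gather}
If $\sigma$ solves the Fokker-Planck equation with a drift $\beta$, we test it with $v$ and test \eqref{HJ} with $\sigma$, to obtain
\begin{equation}\label{dual}
-\frac d{dt}\int_\Gamma v\sigma=\int_\Gamma\sigma\big(f+L(\beta)-D(u,\beta)\big).
\end{equation}
The choices $\beta=b$ and $\beta=0$, with arbitrary initial times and densities, show that
\begin{equation}\label{vbound}
-C(1+\|f^-\|_\infty)\le v\le C(1+\|f^+\|_\infty).
\end{equation}

\begin{lem}\label{lem:energy}
There is a constant $C_1$ such that, for $x\in\Gamma$, $t\ge0$, $h>0$ and $\rho\le\rho_0$,
\[
\int_t^{t+h}\!\!\int_{B(x,\rho/2)}|u|^q\le C_1\Big(\rho\,\sup_\Gamma\big(v(t+h)-v(t)\big)^++\rho^{1-q'}h+\int_t^{t+h}\!\!\int_{B(x,\rho)}|f|\Big).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Test \eqref{HJ} with $\chi^{q'}$, where $\chi$ is the cut-off function of $B(x,\rho)$. Then use \eqref{growth} and the inequality $q'\mu|u|\chi^{q'-1}|\partial\chi|\le(2C_0)^{-1}|u|^q\chi^{q'}+C|\partial\chi|^{q'}$.
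\end{proof}

\subsection{Translations in time}

In this subsection and the next two we assume (H). Let $G(x,m)=\int_0^mF(x,s)\,ds\ge0$ and
\[
E(n,m)=G(n)-G(m)-F(m)(n-m)=\int_n^m\big(F(m)-F(s)\big)\,ds\ge0.
\]

\begin{lem}\label{lem:shift}
For every $k\ge0$,
\begin{equation}\label{shift}
\int_0^{T+k}\!\!\int_\Gamma m(t-k)\,D\big(u(t),b(t-k)\big)\,dt+\int_0^T\!\!\int_\Gamma E\big(m(t-k),m(t)\big)\,dt\le Ck.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $\tilde m(t)=m(t-k)$ and $\tilde b(t)=b(t-k)$. By \eqref{dual},
\[
\int_\Gamma v(0)m_0-\int_\Gamma v_Tm(T)=\int_0^{T+k}\!\!\int_\Gamma\tilde m\big(f+L(\tilde b)-D(u,\tilde b)\big).
\]
The left hand side does not depend on $k$. Subtracting the same identity for $k=0$, we get
\[
\int_0^{T+k}\!\!\int_\Gamma\tilde mD(u,\tilde b)=k\int_\Gamma m_0L(b_0)+\int_T^{T+k}\!\!\int_\Gamma\tilde mf_T+\iint_Q(\tilde m-m)f.
\]
The first two terms on the right are at most $Ck$. In the last one, $(\tilde m-m)f=G(\tilde m)-G(m)-E(\tilde m,m)$. Finally $\iint_Q(G(\tilde m)-G(m))\le k\int_\Gamma G(m_0)$, because $G\ge0$.
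\end{proof}

Let $K=1/C_0$. We split $f=f_0+f_1$, where $f_0=F(x,\min(m,K))$ for $t\le T$ and $f_0=f_T$ for $t>T$. Then $|f_0|\le C$, $f_1\ge0$, and $f_1=0$ for $t>T$.

\begin{lem}\label{lem:conseq}
For all $k\ge0$,
\begin{equation}\label{f01}
\iint_Qf_1(t)\big(K-m(t-k)\big)^+\le Ck,\qquad\iint_Q|f_0(t+k)-f_0(t)|^2\le Ck.
\end{equation}
Moreover,
\begin{equation}\label{first}
\iint_Q|u|^q\le C,\qquad\int_\Gamma v(t)\le C\quad\text{for all }t\ge0.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:conseq}]
By monotonicity, for every level $K'>0$,
\begin{equation}\label{E1}
E(n,m)\ge(K'-n)^+\big(F(m)-F(K')\big)^+.
\end{equation}
With $K'=K$, this gives the first inequality in \eqref{f01}. The function $F_0=F(\min(\cdot,K))$ is nondecreasing and $C_0$-Lipschitz, and $F-F_0$ is nondecreasing. Hence
\[
E(n,m)\ge\int_n^m\big(F_0(m)-F_0(s)\big)\,ds\ge\frac1{2C_0}|F_0(m)-F_0(n)|^2.
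\]
This gives the second inequality, since the times $t>T-k$ contribute at most $Ck$.

Next, \eqref{shift} with $k=T$ and \eqref{E1} with $K'=2\|m_0\|_\infty$ give $\iint_Qf\le C$. We have $v\ge-C$ by \eqref{vbound}, and $\int_\Gamma v(t)+\int_t^T\!\int_\Gamma H(u)=\int_\Gamma v_T+\int_t^T\!\int_\Gamma f$ for $t\le T$. This proves \eqref{first}.
\end{proof}

\subsection{A Morrey estimate for the drift}\label{sec:morrey}

The subquadratic case follows directly from Lemma~\ref{lem:shift}.

\begin{prop}\label{prop:sub}
If $q<2$, the restriction of $\min(m,1)|b|$ to $Q$ belongs to $\cK(C,2/q-1)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Let $\rho\le1$ and let $J\subset(0,T)$ be an interval of length at most $\rho^2$. By \eqref{Dgrowth},
\[
\min(m(s),1)\,|b(s)|^{q'}\le C\big(m(s)D(u(s+k),b(s))+|u(s+k)|^q+1\big).
\]
We integrate over $\Gamma\times J$ and average over $k\in(0,\rho)$. By \eqref{shift} and \eqref{first},
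\[
\int_J\int_\Gamma\min(m,1)|b|^{q'}\le C\big(\rho+|J|/\rho+|J|\big)\le C\rho.
\]
H\"older's inequality then gives $\int_J\int_{B(x,\rho)}\min(m,1)|b|\le C\rho^{3/q+1/q'}=C\rho^{1+2/q}$.
\end{proof}

We now turn to the main estimate of the paper. For $q\ge2$, set
\[
\kappa=\frac1{8q^2},\qquad a=\frac1{2q-2+\kappa},\qquad\text{so that}\quad\frac1{2q}\le a<\frac1q.
\]
We say that a number $N\ge1$ is \emph{admissible} if, for all $h\in(0,1]$, $x\in\Gamma$ and $t\ge0$, the following holds with $U=Nh^{-a}$:
\begin{gather}
v(x,t+k)-v(x,t)\le U^qh\qquad\text{for }0\le k\le h,\label{P1}\\
\int_t^{t+h}\!\!\int_{B(x,U^{1-q})}|u|^q\le Uh.\label{P2}
\end{gather}
One may think of $U$ as the size of the gradient seen at the time scale $h$. The drift and the diffusion then balance at the length $U^{1-q}$.

\begin{prop}\label{prop:main}
If $q\ge2$, there is an admissible $N\le C$. Consequently $|u|^{q-1}\in\cK(C,a\kappa/q)$.
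\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The function $u$ is bounded, and $v$ is $\frac12$-H\"older continuous in time by Lemma~\ref{lem:lin}. Since $aq\ge1/2$, some $N$ is admissible. It is therefore enough to find a constant $N_0$ such that, if $N\ge N_0$ is admissible, then so is $N/2$.

Let $N$ be admissible and fix $h\in(0,1]$. Let $M\ge2^q$ and $\eps\in(0,1)$ be constants, to be chosen in Step 6. We set
\[
U=Nh^{-a},\quad r=U^{1-q},\quad\rho=Mr,\quad h_1=U^{1/2}h,\quad U_1=Nh_1^{-a}=U^{1-a/2},\quad\Lambda=q\log U.
\]
In this proof $C$ may also depend on $M$ and $\eps$. We assume that $N$ is large, depending on the data, $M$ and $\eps$. Since $U\ge N$, the number $U$ is then large as well, uniformly in $h$. We note that
\begin{equation}\label{scales}
h\ge U^{-1/a}=r^2U^{-\kappa},\qquad U_1\ge U^{3/4},\qquad(U_1/U)^{1/q}\le U^{-2\kappa}.
\end{equation}
Moreover, for all $x$ and $t\ge0$,
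\begin{equation}\label{long}
\int_t^{t+h_1}\!\!\int_{B(x,2\rho)}|u|^q\le U_1h_1.
\end{equation}
If $h_1\le1$, this is \eqref{P2} at the scale $h_1$, because $2\rho\le U_1^{1-q}$. If $h_1>1$, it follows from \eqref{first}.

\medskip
\emph{Step 1: The average of the density over the recent past.}
Let
\[
\zeta(k)=\frac{c_1}{h_1}\Big(e^{-|k-h-\Lambda h_1|/h_1}-e^{-\Lambda}\Big)^+,
\]
where $c_1\in[\frac12,1]$ is such that $\int\zeta=1$. The support of $\zeta$ is $Z=[h,h+2\Lambda h_1]$, and
\begin{equation}\label{zeta}
\zeta\le h_1^{-1},\qquad|\zeta'|\le h_1^{-1}\zeta+h_1^{-2}U^{-q}\,\mathbf 1_Z.
\end{equation}
For $t\le T+h$ we write $\widehat\phi(x,t)=\int\zeta(k)\phi(x,t-k)\,dk$. We call a point $(x,t)\in\Gamma\times[0,T]$ \emph{crowded} if $\widehat m\ge K/2$ somewhere in $B(x,\rho)\times[t,t+h]$, and \emph{uncrowded} otherwise.

Let $g=f_1\mathbf 1_{\{\widehat m<K/2\}}$ for $t\le T$, and $g=0$ for $t>T$. If $(x,t)$ is uncrowded, then $f=f_0+g$ in $B(x,\rho)\times[t,t+h]$. Where $\widehat m<K/2$, we have $\int\zeta(k)(K-m(t-k))^+dk\ge K/2$. Hence \eqref{f01} gives
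\begin{equation}\label{gsmall}
\iint_Qg\le C\int k\,\zeta(k)\,dk\le C\Lambda U^{1/2}h.
\end{equation}

\medskip
\emph{Step 2: The energy near a crowded point.}
We claim that, if $(x,t)$ is crowded, then
\begin{equation}\label{crowded}
\int_t^{t+h}\!\!\int_{B(x,\rho)}|u|^q\le CU_1h.
\end{equation}
Choose $t'\in[t,t+h]$ such that $\widehat m(\cdot,t')\ge K/2$ at some point of $B(x,\rho)$. In this step all the averages $\widehat\phi$ are taken at the time $t'$. With $c_*=K/(4C_H)$, set
\[
n=\widehat m+c_*,\qquad\beta=\widehat{mb}/n,\qquad\mathsf e=\widehat{m|b|^{q'}},\qquad
\mathsf D(s)=\int\zeta(k)\,m(t'-k)\,D\big(u(s),b(t'-k)\big)\,dk.
\]
For $s\in(t,t+h_1)$ and $k\in Z$, the shift $k'=s-t'+k$ lies in $[0,4\Lambda h_1]$, and $s\le T+k'$. So \eqref{shift} and \eqref{zeta} give
\begin{equation}\label{Dsmall}
\int_t^{t+h_1}\!\!\int_\Gamma\mathsf D\le\frac1{h_1}\int_0^{4\Lambda h_1}Ck'\,dk'\le C\Lambda^2U^{1/2}h\le U_1h.
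\end{equation}
Averaging \eqref{Dgrowth}, we get for each such $s$
\begin{equation}\label{two}
\widehat m\,|u(s)|^q\le C\big(\mathsf D(s)+\mathsf e+\widehat m\big),\qquad
\mathsf e\le C\big(\mathsf D(s)+\widehat m\,|u(s)|^q+\widehat m\big).
\end{equation}
We divide the second inequality by $n$, integrate over $B(x,2\rho)$ and average over $s\in(t,t+h_1)$. By \eqref{long} and \eqref{Dsmall},
\begin{equation}\label{ebound}
\int_{B(x,2\rho)}\mathsf e/n\le CU_1.
\end{equation}
H\"older's inequality gives $|\beta|^{q'}\le\mathsf e/n$. Since $r^{1/q}=U^{-1/q'}$, we deduce
\[
\int_{B(x,2\rho)}|\beta|\le C\rho^{1/q}U_1^{1/q'}\le C(U_1/U)^{1/q'}\le1.
\]
Now we test the Fokker-Planck equation with $\zeta(t'-s)w(x)$, where $0\le w\in V$. By \eqref{zeta},
\[
\int_\Gamma(\mu\,\partial n+\beta n)\,\partial w=-\int\zeta'(k)\int_\Gamma m(t'-k)\,w\,dk\ge-\int_\Gamma cnw,\qquad
c=\frac1{h_1}+\frac{U^{-q}}{c_*h_1^2}\int_Zm(t'-k)\,dk.
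\]
As $m$ has unit mass, $\int_{B(x,2\rho)}c\le C(\rho+\Lambda U^{-q})/h_1\le C\rho/h_1$. This is at most $1/\rho$, because $\rho^2/h_1\le M^2U^{\kappa-1/2}$.

Lemma~\ref{lem:harnack} now gives $n\ge K/(2C_H)=2c_*$ in $B(x,\rho)$, that is, $\widehat m\ge n/2\ge c_*$. The first inequality in \eqref{two} becomes $|u(s)|^q\le C(\mathsf D(s)+\mathsf e/n+1)$ in $B(x,\rho)$. Integrating over $s\in(t,t+h)$ and using \eqref{Dsmall} and \eqref{ebound}, we obtain \eqref{crowded}.

\medskip
\emph{Step 3: Time increments at a crowded point.}
Let $\omega=\eps^{1-aq}U^qh$. Inequality \eqref{P1} at the scale $\eps h$ says that
\begin{equation}\label{short}
v(t+s)-v(t)\le\omega\qquad\text{for }t\ge0,\ 0\le s\le\eps h.
\end{equation}
Fix $k\in[0,(1-\eps)h]$ and write
\[
\overline\phi(t)=\frac1{\eps h}\int_0^{\eps h}\phi(t+k+s)\,ds,\qquad z=\overline v,\qquad z_0(t)=\frac1{\eps h}\int_0^{\eps h}v(t+s)\,ds.
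\]
Let $(x,t)$ be crowded. By \eqref{crowded}, H\"older's inequality and \eqref{scales},
\[
\int_t^{t+h}\!\!\int_{B(x,\rho)}|u|\le Ch\,r^{1/q'}U_1^{1/q}\le CU^{1-2\kappa}rh.
\]
Let $\chi$ be the cut-off function of $B(x,\rho)$. Since $f\ge-C$, we have for $t\le t_1\le t_2\le t+h$
\[
\int_\Gamma\chi\,\big(v(t_2)-v(t_1)\big)=\int_{t_1}^{t_2}\!\!\int_\Gamma\big(\mu u\,\partial\chi+(H(u)-f)\chi\big)\le CU^{1-2\kappa}h.
\]
So the mean of $(z-z_0)(\cdot,t)$ with the weight $\chi$ is at most $CU^{q-2\kappa}h$. Its oscillation on $B(x,\rho)$ is at most
\[
\frac Ch\int_t^{t+h}\!\!\int_{B(x,\rho)}|u|\le CU^{1-2\kappa}r=CU^{q-2\kappa}r^2\le CU^{q-\kappa}h.
\]
For large $N$ it follows that $(z-z_0)(x,t)\le\omega$. Since $z_0-v\le\omega$ by \eqref{short}, we conclude that
\begin{equation}\label{atcrowded}
z-v\le2\omega\qquad\text{at every crowded point.}
\end{equation}

\medskip
\emph{Step 4: A differential inequality at the uncrowded points.}
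The function $z$ satisfies
\begin{equation}\label{zeq}
-\partial_tz-\cL z+\overline{H(u)}=\overline f.
\end{equation}
By \eqref{short}, \eqref{P2} and \eqref{gsmall}, for all $y\in\Gamma$ and $t\ge0$,
\begin{equation}\label{zbounds}
\partial_tz\le\frac{\omega}{\eps h}\le CU^q,\qquad\int_{B(y,r)}|\partial z(t)|\le CrU,\qquad\|\overline g(t)\|_1\le C\Lambda U^{1/2}.
\end{equation}
Let $(x,t)$ be uncrowded and let $\chi$ be the cut-off function of $B(x,\rho)$. In this ball $\overline f(t)=\overline{f_0}(t)+\overline g(t)$, so $(\cL z)^-\le CU^q+\overline g$ there. Hence, at the time $t$,
\[
\int_\Gamma\chi|\cL z|=-\int_\Gamma\mu\,\partial z\,\partial\chi+2\int_\Gamma\chi\,(\cL z)^-\le CU.
\]
By \eqref{int1} with $|J|=\rho/2$, we obtain
\begin{equation}\label{zlip}
|\partial z|\le CU\qquad\text{at every uncrowded point.}
\end{equation}

To remove $\overline g$ from \eqref{zeq}, we introduce $\psi(t)=(h^{-1}-\cL)^{-1}\overline g(t)\ge0$ and
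\[
\xi=z-\psi-v,\qquad\mathsf r(t)=U^{q-1}\|\partial\psi(t)\|_\infty+h^{-1}\|\psi(t)\|_\infty+\|\partial_t\psi(t)\|_\infty.
\]
We have $\iint_Q\overline g\le\iint_Qg$ and $\iint_Q|\partial_t\overline g|\le\frac2{\eps h}\iint_Qg$. Also $h^{-1/2}\le U^{q-1+\kappa/2}$ by \eqref{scales}. Therefore Lemma~\ref{lem:res}, \eqref{gsmall} and \eqref{zbounds} give $|\partial\psi|\le U$ and
\begin{equation}\label{psi}
\|\psi\|_{L^\infty(Q)}+\int_0^T\mathsf r\le C\big(U^{q-1}+h^{-1/2}\big)\Lambda U^{1/2}h\le CU^{q-1/4}h.
\end{equation}
At an uncrowded point, Jensen's inequality, \eqref{zlip} and convexity yield
\[
\overline{H(u)}\ge H(\partial z)\ge H(\partial z-\partial\psi)-CU^{q-1}|\partial\psi|\ge H(u)+b\,\partial\xi-C\mathsf r.
\]
We subtract \eqref{HJ} from \eqref{zeq}, and use $\cL\psi=\psi/h-\overline g$ and $f\ge f_0$. This shows that, at almost every uncrowded point,
\begin{equation}\label{xi}
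-\partial_t\xi-\cL\xi+b\,\partial\xi\le|\overline{f_0}-f_0|+C\mathsf r(t).
\end{equation}

\medskip
\emph{Step 5: The maximum principle.}
By \eqref{atcrowded}, inequality \eqref{xi} holds almost everywhere in $\{\xi>2\omega\}$. The function $\xi$ is continuous and $\xi(T)\le0$. Suppose that the set $\{\xi(\cdot,t_0)>2\omega\}$ is not empty for some $t_0\in[0,T)$. Let $\sigma_0$ be any bounded probability density concentrated on this set, and let $\sigma$ solve the Fokker-Planck equation with drift $b$ and $\sigma(t_0)=\sigma_0$.

By \eqref{first} and \eqref{zbounds}, $\int_\Gamma z(t_0)\le C$ and $\int_\Gamma|\partial z(t_0)|\le CU$. Hence $v(t_0)\le z(t_0)\le CU$ where $\sigma_0>0$. Then \eqref{dual} and \eqref{Lgrowth} give $\int_{t_0}^T\int_\Gamma\sigma|b|\le CU$, and Lemma~\ref{lem:FP2} gives $\|\sigma\|_{L^2}\le CU^{1/2}$.

Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,2\omega]$ and $0\le\Phi'\le1$. Testing the equation of $\sigma$ with $\Phi(\xi)$, we find
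\[
-\frac d{dt}\int_\Gamma\sigma\Phi(\xi)=\int_\Gamma\sigma\Phi'(\xi)\big(-\partial_t\xi-\cL\xi+b\,\partial\xi\big)-\int_\Gamma\mu\sigma\Phi''(\xi)|\partial\xi|^2\le\int_\Gamma\sigma|\overline{f_0}-f_0|+C\mathsf r.
\]
By \eqref{f01}, $\|\overline{f_0}-f_0\|_{L^2(Q)}\le C\sqrt h$. We integrate over $(t_0,T)$ and let $\Phi$ tend to $(\cdot-2\omega)^+$:
\[
\int_\Gamma\sigma_0\,\big(\xi(t_0)-2\omega\big)\le CU^{1/2}\sqrt h+CU^{q-1/4}h\le CU^{q-1/4}h.
\]
Since $t_0$ and $\sigma_0$ are arbitrary, $\xi\le2\omega+CU^{q-1/4}h$ in $\overline Q$. By \eqref{psi}, $z-v\le3\omega$ for large $N$. Finally $v(t+k+\eps h)\le z(t)+\omega$ by \eqref{short}. As $k\in[0,(1-\eps)h]$ is arbitrary, and \eqref{short} covers the shorter increments, we have proved
\begin{equation}\label{improved}
v(x,t+s)-v(x,t)\le4\eps^{1-aq}U^qh\qquad\text{for }x\in\Gamma,\ t\ge0,\ 0\le s\le h.
\end{equation}

\medskip
\emph{Step 6: Conclusion.}
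If $(x,t)$ is uncrowded, Lemma~\ref{lem:energy}, \eqref{improved}, \eqref{gsmall} and the identities $rU^q=r^{1-q'}=U$ give
\[
\int_t^{t+h}\!\!\int_{B(x,\rho/2)}|u|^q\le C_1\big(4M\eps^{1-aq}+M^{1-q'}\big)Uh+C\Lambda U^{1/2}h.
\]
The constant $C_1$ does not depend on $M$ or $\eps$. We first choose $M\ge2^q$ with $C_1M^{1-q'}\le1/8$. Since $aq<1$, we can then choose $\eps$ with $4C_1M\eps^{1-aq}\le1/8$ and $4\eps^{1-aq}\le2^{-q}$. For large $N$, the integral above is at most $Uh/2$. The same bound holds at crowded points by \eqref{crowded}, and it is obvious for $t\ge T$. Since $\rho/2\ge(U/2)^{1-q}$, this is \eqref{P2} with $U/2$ in place of $U$. Likewise \eqref{improved} gives \eqref{P1} with $U/2$. Thus $N/2$ is admissible, and the first claim is proved.

For the second claim, let $\varrho\le1$ and use \eqref{P2} with $N\le C$ and $h=\varrho^2$. Since $2a(q-1)<1$, we have $U^{1-q}\ge\varrho/C$. Hence $\int_t^{t+\varrho^2}\!\int_{B(x,\varrho)}|u|^q\le C\varrho^{2-2a}$, and by H\"older's inequality
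\[
\int_t^{t+\varrho^2}\!\!\int_{B(x,\varrho)}|u|^{q-1}\le C\varrho^{3/q+(2-2a)/q'}=C\varrho^{2+a\kappa/q}.\qedhere
\]
\end{proof}

\subsection{Uniform estimates for monotone couplings}

\begin{thm}\label{thm:apriori}
Under (H), $\|m\|_\infty\le C$, where $C$ depends only on the quantities listed at the beginning of Section~\ref{sec:HJ}. Moreover $\|u\|_\infty\le C'$, where $C'$ also depends on $\sup_xF(x,C)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
By Propositions~\ref{prop:sub} and~\ref{prop:main} and \eqref{Lgrowth}, the restriction of $\min(m,1)|b|$ to $Q$ belongs to $\cK(C,\delta)$ for some $\delta=\delta(q)\in(0,1)$. Lemma~\ref{lem:FPinf} bounds $m$. This bounds $f$, and then $v$ by \eqref{vbound}.

Let $U=\|u\|_\infty$; we may assume that $U\ge1$. For $t\ge0$ and $\tau\le1$,
\begin{equation}\label{duhamel}
v(t)=e^{\tau\cL}v(t+\tau)+\int_0^\tau e^{s\cL}\big(f-H(u)\big)(t+s)\,ds.
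\end{equation}
We differentiate in $x$ and use Lemma~\ref{lem:ker}. If $q<2$, we get $U\le C'\tau^{-1/2}+C'\sqrt\tau\,U^q$, and $\tau=U^{-q}$ gives $U\le C'U^{q/2}$. If $q\ge2$, we use $|H(u)|\le C+CU|u|^{q-1}$, Proposition~\ref{prop:main} and \eqref{kato}. This gives $U\le C'\tau^{-1/2}+C\tau^{\delta/2}U$, and we take $\tau$ small.
\end{proof}

\subsection{A Lipschitz estimate without monotonicity}

The next result concerns \eqref{HJ} alone.

\begin{prop}\label{prop:lip}
Let $H$ be as in Theorem~\ref{thm:nonmon}, let $A\ge1$ and $0<\eta\le q/2$. Let $v$ solve \eqref{HJ}, with the regularity of Definition~\ref{def:sol}, and set $U=\|u\|_\infty$. If $\|f\|_\infty\le A(1+U^{q-2\eta})$, then $U\le C$, where $C$ depends only on $A$, $\eta$, the network with its coefficients, $T$, $q$, $C_0$ and $v_T$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lip}]
Suppose that $U$ is large. Set $r=U^{1-q}$, $R=U^\eta$, $\bar q=\max(q,2)$ and
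\[
\Omega(h)=\frac1h\sup_{x\in\Gamma,\,t\ge0}\big(v(x,t+h)-v(x,t)\big)\ge0.
\]
We have $|f|\le CU^q/R^2$. By \eqref{duhamel} and Lemma~\ref{lem:ker}, $|v(t+k)-v(t)|\le C(U\sqrt k+U^qk)$ for $k\le1$. Hence
\begin{equation}\label{crude}
|v(t+k)-v(t)|\le CU^qh\qquad\text{for }r^2\le h\le1,\ 0\le k\le2h.
\end{equation}

\emph{Step 1: $\Omega(r^2)\ge U^q/C$.}
Let $|u|$ reach its maximum at $(x_0,t_0)$. We dilate space by $1/r$ and time by $1/r^2$ around this point. By \eqref{crude}, the function $(v-v(x_0,t_0))/(rU)$ becomes a locally bounded solution of a backward heat equation with bounded source, uniformly in $U$. By the local estimates in Appendix~\ref{app}, its gradient is uniformly H\"older continuous on each edge. So $|u|\ge U/2$ on a subset of $B(x_0,r)\times(t_0,t_0+r^2)$ of measure at least $r^3/C$. Lemma~\ref{lem:energy} with $h=r^2$ and $\rho=Mr$, divided by $Ur^2$, gives
\[
1/C\le MU^{-q}\,\Omega(r^2)+M^{1-q'}+MR^{-2}.
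\]
The claim follows by fixing $M$ large.

\emph{Step 2: $\Omega(h)\le\Omega(2h)+CU^qR^{-1/\bar q}$ for $r^2\le h\le1$.}
We first note that, for $|p|,|p'|\le U$,
\begin{equation}\label{unif}
\big(|p-p'|/U\big)^{\bar q}\le CU^{-q}\big(1+D(p',\partial_pH(p))\big).
\end{equation}
This is clear if $P=\max(|p|,|p'|)\le2C_0$. Otherwise the points of the first or the last quarter of the segment $[p,p']$ have modulus at least $P/2$. Taylor's formula then gives $D(p',\partial_pH(p))\ge P^{q-2}|p-p'|^2/C$, which implies \eqref{unif}.

Fix any $x_0\in\Gamma$ and $t_0\ge0$, and let $J=(t_0,t_0+Rh)$. Let $\sigma$ solve the Fokker-Planck equation on $J$ with drift $b=\partial_pH(u)$, starting from the uniform density on $B(x_0,r/R)$. Testing with $\log(\sigma+\epsilon)$ and letting $\epsilon\to0$, we find
\begin{equation}\label{fisher}
\frac1{|J|}\int_J\int_\Gamma\frac{|\partial\sigma|^2}\sigma\le C\|b\|_\infty^2+\frac{C\log(R/r)}{|J|}\le\frac C{r^2}.
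\end{equation}
For $0\le k\le2h$ and $s\in J$, let $Y(k,s)=\int_\Gamma\sigma(s)\big(v(s+k)-v(s)\big)$. By \eqref{dual},
\begin{equation}\label{Ys}
\partial_sY(k,s)=\int_\Gamma\sigma(s)\big[D(u(s+k),b(s))-f(s+k)+f(s)\big].
\end{equation}
By \eqref{crude}, the mean over $J$ of $\int_\Gamma\sigma D(u(s+k),b(s))$ is therefore at most $CU^q/R$. With \eqref{unif} and Jensen's inequality, we get
\begin{equation}\label{uclose}
\frac1{|J|}\int_J\int_\Gamma\sigma\,|u(s+k)-u(s)|^2\le CU^2R^{-2/\bar q}.
\end{equation}
Let $y(k)$ be the mean of $Y(k,\cdot)$ over $J$. Then $y(0)=0$, and by \eqref{HJ}
\[
y'(k)=\frac1{|J|}\int_J\int_\Gamma\Big[\mu\,\partial\sigma(s)\,u(s+k)+\sigma(s)\big(H(u)-f\big)(s+k)\Big]ds.
\]
By \eqref{fisher}, \eqref{uclose} and \eqref{Lgrowth}, the oscillation of $y'$ on $[0,2h]$ is at most $CU^qR^{-1/\bar q}$. Hence
\[
\frac{y(h)}h\le\frac{y(2h)}{2h}+CU^qR^{-1/\bar q}\le\Omega(2h)+CU^qR^{-1/\bar q}.
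\]
Finally, since $v$ is $U$-Lipschitz in $x$ and $D\ge0$ in \eqref{Ys},
\[
v(x_0,t_0+h)-v(x_0,t_0)\le Y(h,t_0)+\frac{2Ur}R\le y(h)+2Rh\|f\|_\infty+\frac{2Ur}R\le y(h)+\frac{CU^qh}R.
\]

\emph{Step 3: Conclusion.}
For $h\ge1$, \eqref{vbound} gives $\Omega(h)\le CU^q/R^2$. We apply Step 2 to the numbers $h=2^jr^2\le1$, $j\ge0$, of which there are at most $C\log U$. This gives $\Omega(r^2)\le CU^{q-\eta/\bar q}\log U$, which contradicts Step 1 when $U$ is large.
\end{proof}

\section{Existence, uniqueness and regularity for the MFG system (Proofs of Theorems~\ref{thm:main} and~\ref{thm:nonmon})}\label{sec:MFG}

\begin{proof}[Proof of existence in Theorem~\ref{thm:main}]
For $\lambda\in[0,2]$, let $\lambda_1=\min(\lambda,1)$ and $\lambda_2=(\lambda-1)^+$. Given $p\in PC(\overline Q)$, let $m$ solve \eqref{FP} with $b=\partial_pH(x,\partial v_T+p)$. Let $w$ solve
\[
-\partial_tw-\cL w=\lambda_1\big[H(x,\partial v_T)-H(x,\partial v_T+p)\big]+\lambda_2\big[F(x,m)-f_T\big],\qquad w(T)=0,
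\]
and set $\mathcal T(p,\lambda)=\partial w$. By Lemma~\ref{lem:FPinf}, the right hand side is uniformly bounded when $p$ stays in a bounded set. By the stability of \eqref{FP} and dominated convergence, it depends continuously on $(p,\lambda)$ in $L^4(Q)$. So Lemma~\ref{lem:lin} shows that $\mathcal T$ is continuous and compact, with values in $PC(\overline Q)$. Clearly $\mathcal T(\cdot,0)=0$.

By the Leray-Schauder theorem \cite[Theorem 11.6]{GT}, $\mathcal T(\cdot,2)$ has a fixed point as soon as the solutions of $p=\mathcal T(p,\lambda)$, $\lambda\in[0,2]$, form a bounded set. Let $p$ be such a solution. If $\lambda\le1$, then $w$ solves a linear homogeneous equation with bounded drift, so $p=0$. If $\lambda\ge1$, then $(v_T+w,m)$ solves the MFG system with the coupling $\lambda_2F+(1-\lambda_2)f_T$. This coupling satisfies (H) uniformly in $\lambda$, so Theorem~\ref{thm:apriori} bounds $p$.

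The fixed point for $\lambda=2$ gives a solution of \eqref{MFG}. The other claims in (i) follow from Lemma~\ref{lem:lin} and Theorem~\ref{thm:apriori}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:main}]
We use the monotonicity argument of Lasry and Lions \cite{LL}. Let $(v_1,m_1)$ and $(v_2,m_2)$ be two solutions, with gradients $u_j$ and drifts $b_j$. Combining the identities \eqref{dual} for the four pairs $(v_i,m_j)$, we obtain
\[
\iint_Q\Big[\big(F(m_1)-F(m_2)\big)(m_1-m_2)+m_1D(u_2,b_1)+m_2D(u_1,b_2)\Big]=0.
\]
All the terms are nonnegative. So $D(u_2,b_1)=0$, that is $b_1=b_2$, almost everywhere in $\{m_1>0\}$. Thus $m_1$ solves \eqref{FP} with the drift $b_2$, and $m_1=m_2$. Then $v_1-v_2$ solves a linear homogeneous equation with bounded drift and vanishes at $t=T$. Hence $v_1=v_2$.
\end{proof}

\begin{proof}[Proof of regularity in Theorem~\ref{thm:main}]
We use the local estimates (a), (b) and (c) of Appendix~\ref{app}. All the statements below hold on each closed edge, locally in $(0,T)$.

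Since $bm$ is bounded, (a) gives $m\in C^{\tau,\tau/2}$ for all $\tau<1$. The same is true of $u$, because $v\in W^{2,1}_s$ for all $s$. So $F(x,m)-H(x,u)$ is H\"older continuous, and (c) gives $v\in C^{2+\delta,1+\delta/2}$ for some $\delta\in(0,1/2)$. In particular $\partial b$ is H\"older continuous, and $b$ is of class $C^{(1+\delta)/2}$ in time.

The function $m$ is continuous at the vertices and solves
\[
\partial_tm-\cL m=g:=\varphi^{-1}\partial(\varphi bm),\qquad
\sum_{\alpha\in\cA_i}\gamma_{i\alpha}\mu_\alpha\partial_\alpha m(\nu_i,t)=g_i(t):=-\sum_{\alpha\in\cA_i}n_{i\alpha}\gamma_{i\alpha}(bm)|_{\Gamma_\alpha}(\nu_i,t).
\]
Here $g\in L^2$, and $g_i\in C^{\tau/2}$ for all $\tau<1$. By (b), $m\in W^{2,1}_2$, so $\partial m$ and $g$ belong to $L^6$. By (b) again, $m\in W^{2,1}_6\subset C^{3/2,3/4}$. Now $g$ is H\"older continuous and $g_i\in C^{(1+\delta)/2}$, and (c) completes the proof.
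\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmon}]
We use the same map $\mathcal T$, with $\ccV[\varphi m(t)]$ in place of $F(x,m)$. It is continuous and compact for the same reasons. Consider a fixed point with $\lambda\ge1$, and let $U=\|\partial v\|_\infty$. Lemma~\ref{lem:FPinf} and \eqref{Lgrowth} give $\|m\|_\infty\le C(1+U^{q-1})$, so $\|f\|_\infty\le C(1+U^{(q-1)\theta})$. Since $(q-1)\theta<q$, Proposition~\ref{prop:lip} bounds $U$, and existence follows. The proof of regularity did not use monotonicity.
\end{proof}

\appendix
\section{Linear estimates on the network}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ker}]
Symmetry, positivity and conservation of mass follow from the self-adjointness of $\cL$, Lemma~\ref{lem:res} and $\cL1=0$. For the bound we use the method of Davies \cite{Dav}. Fix $y\in\Gamma$ and $t\le1$, and let $\phi=\pm d(\cdot,y)/\sqrt t$. The operator $-t\,e^\phi\cL e^{-\phi}$ is associated with the form
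\[
\mathsf a(w,w)=t\int_\Gamma\mu\,(\partial w-w\,\partial\phi)(\partial\bar w+\bar w\,\partial\phi),\qquad w\in V.
\]
Since $t|\partial\phi|^2\le1$, we have $|\operatorname{Im}\mathsf a|\le\operatorname{Re}\mathsf a+2\|\mu\|_\infty\|w\|_2^2$. The form is thus sectorial, uniformly in $y$ and $t$. By the standard bounds for analytic semigroups, $w=e^{t\cL/2}g$ satisfies $\|e^\phi w\|_2+t\|e^\phi\cL w\|_2\le C\|e^\phi g\|_2$. Then \eqref{int2} with $|J|=\rho_0\sqrt t$ gives
\[
\|e^\phi w\|_\infty+\sqrt t\,\|e^\phi\partial w\|_\infty\le Ct^{-1/4}\|e^\phi g\|_2.
\]
By duality, $\|e^\phi w\|_2\le Ct^{-1/4}\|e^\phi g\|_1$. We compose these two estimates and let $g$ tend to the Dirac mass at $y$. The bound for $\partial_yP_t$ follows by symmetry.
\end{proof}

We now explain why the classical local estimates hold up to the vertices. Near $\nu_i$ we have $\cL=\mu_\alpha\partial^2$. In the variable $y=d(x,\nu_i)/\sqrt{\mu_\alpha}$, the restrictions $w_\alpha$, $\alpha\in\cA_i$, of a solution $w$ satisfy heat equations with the same principal part, on a common interval $[0,y_0]$. The differences $w_\alpha-w_\beta$ vanish at $y=0$. The sum $\sum_\alpha\gamma_{i\alpha}\sqrt{\mu_\alpha}\,w_\alpha$ satisfies a Neumann condition, whose datum is that of the Kirchhoff condition. These combinations determine the functions $w_\alpha$. Consequently, the following local results for the heat equation on a half-line, with a homogeneous Dirichlet condition or a Neumann condition, hold on $\Gamma$ with the corresponding estimates.
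\begin{itemize}
\item[(a)] A bounded weak solution with a source in divergence form $\partial g$, $g$ bounded, and with zero total flux in the Neumann case, is of class $C^{\tau,\tau/2}$ for all $\tau<1$. This follows from the formula for heat potentials, after an odd or even reflection.
\item[(b)] If the source is in $L^s$, with $s=2$ or $3<s<\infty$, and the Neumann datum is of class $C^{\tau/2}$ for all $\tau<1$, then the solution is in $W^{2,1}_s$ \cite[Chapter IV, \S\S9--10]{LSU}.
\item[(c)] If the source is of class $C^{\delta,\delta/2}$ and the Neumann datum is of class $C^{(1+\delta)/2}$, then the solution is of class $C^{2+\delta,1+\delta/2}$ \cite[Chapter IV, \S\S5, 10]{LSU}.
\end{itemize}
We also recall from \cite[Chapter II, Lemma 3.3]{LSU} that $\partial w\in L^6$ if $w\in W^{2,1}_2$, and that $W^{2,1}_s$ is embedded in $C^{2-3/s,\,1-3/(2s)}$ for $s>3$.

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
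Since $\cL$ is self-adjoint and nonpositive, $\|w\|_{W^{2,1}_2}\le C\|g\|_{L^2(Q)}$. We extend $w$ and $g$ by zero for $t>T$ and apply (b) on a finite covering of $\overline Q$. Compactness follows from the embedding just recalled and the Arzel\`a-Ascoli theorem.
\end{proof}

\end{document}
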